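\documentclass[english,aps,manuscript]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact Limits on the Deviation from Bimaximality due to Planck Scale Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a Planck scale dimension-5 operator can move the neutrino mixing angles, to all orders in its strength and for all values of the phases. For a flavour blind operator of strength $\mu$ acting on bi-maximal or tri-bi-maximal mixing, the largest change of the solar angle is exactly $\frac12\arcsin[3\mu/(m_2-m_1)]$. For masses of 2 eV this is $11.0^\circ$, compared with the $3.5^\circ$ found earlier. Up to a factor below $1.002$, the same expression is an upper bound for every initial mixing pattern with a realistic $\theta_{13}$. It extends to any flavour structure when $3\mu$ is replaced by the sum of the two largest singular values of the perturbation. We also bound the changes of $\theta_{13}$ and $\theta_{23}$, and show that the change of $\theta_{12}$ is limited by the effective mass of neutrinoless double beta decay. Laboratory data alone then restrict the flavour blind Planck scale shift of $\sin^2\theta_{12}$ to less than $0.015$.
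\end{abstract}
\maketitle

\section{Introduction}

The solar mixing angle is now known well enough for small corrections to a predicted value to matter. JUNO finds $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{juno}, and global fits give $\sin^2\theta_{13}\simeq0.0225$ \cite{nufit}. Flavour symmetries at the GUT scale lead to simple patterns, such as bi-maximal mixing ($\theta_{12}=\theta_{23}=45^\circ$, $\theta_{13}=0$), tri-bi-maximal mixing \cite{tbm} and its trimaximal variants \cite{tm}. To exclude such a pattern, one must know the largest correction that it can receive.

One correction is expected from gravity, through the Weinberg operator \cite{weinberg} suppressed by the Planck mass \cite{planck}. When the Higgs field acquires its VEV $v=174$ GeV, this operator adds to the neutrino mass matrix the term
\begin{equation}
E=\mu\lambda,\qquad \mu=\frac{v^2}{M_{pl}}=2.5\times10^{-6}\ {\rm eV}.
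\end{equation}
For a flavour blind interaction, every element of $\lambda$ equals 1.

The first order theory of this term is due to Vissani, Narayan and Berezinsky \cite{vissani}. Koranga, Uma Sankar and Narayan \cite{source} applied it to bi-maximal mixing. With the charged lepton phases set to zero and masses of 2 eV, they found that $\theta_{12}$ moves by up to $3.5^\circ$. Dighe, Goswami and Rodejohann \cite{dighe} showed the importance of these phases. For tri-bi-maximal mixing they maximised the first order shift over the phases, and obtained $2^\circ$--$3^\circ$ for a common mass of 0.4 eV. Approximate formulae for general perturbations, which allow a large 1--2 rotation, are given in ref.~\cite{liao}. Most recently, Koranga and Vashisht \cite{kv} diagonalised the full matrix numerically for the measured angles and one choice of phases. They stress that their values are benchmarks and not bounds over the phases.

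Here we derive such bounds, without expanding in $\mu$. They hold for both mass orderings, for any absolute mass and for any complex symmetric $E$. We show that the bound on $\theta_{12}$ is attained, and we relate the shift to neutrinoless double beta decay. The method belongs to the family of $\sin2\theta$ theorems of Davis and Kahan \cite{dk}, whose direct rotation we also use. Those theorems bound the rotation of an eigenspace. The angle $\theta_{12}$ is instead a ratio of two mixing matrix elements, and the main task is to control the effect of the third neutrino on this ratio without losing sharpness.

\section{Corrections to mixing angles to all orders}

We write the GUT scale matrix and the full matrix as
\begin{equation}
\mathbf M=U^*\,{\rm diag}(M_j)\,U^\dagger,\qquad
\mathbf M'=\mathbf M+E=U'^*\,{\rm diag}(m_i)\,U'^\dagger ,
\end{equation}
with non-negative masses. The $m_i$ are the physical masses. We have $m_1<m_2$, and $m_3$ lies either above both or below both. The $M_j$ are labelled in the same order as the $m_j$. The columns of $U$ and $U'$ are called $u_j$ and $u'_i$, so that $\mathbf Mu_j=M_ju_j^*$. The angles lie in $[0,\pi/2]$ and are defined by
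\begin{equation}
\tan\theta_{12}=\left|\frac{U_{e2}}{U_{e1}}\right|,\qquad
\tan\theta_{23}=\left|\frac{U_{\mu3}}{U_{\tau3}}\right|,\qquad
\sin\theta_{13}=|U_{e3}|,
\end{equation}
and likewise with primes. We put $\delta\theta_{ij}=\theta'_{ij}-\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$.

Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $E$. The size of the perturbation will be measured by
\begin{equation}
\varepsilon=\sigma_1+\sigma_2 .
\end{equation}
If the charged lepton phases $f_\alpha$ are moved from $U$ into $E$, the flavour blind term becomes $E=\mu ww^T$ with $w_\alpha=e^{if_\alpha}$. It has rank one, so $\varepsilon=3\mu$. For any $\lambda$ with $|\lambda_{\alpha\beta}|\le1$ we have $\varepsilon\le(2\,{\rm tr}E^\dagger E)^{1/2}\le3\sqrt2\,\mu$. We also define
\begin{equation}
d=m_2-m_1,\quad S=m_1+m_2,\quad g=\min_{i=1,2}|m_3-m_i|,\quad r=\frac dg,\quad x=\frac\varepsilon d .
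\end{equation}
Thus $dS=\Delta_{21}$, the solar mass squared difference. The measured splittings give $r<0.21$, with the largest value at $m_1=0$.

\medskip
\emph{An inequality for the unperturbed states.}
Let $a$ and $b$ be orthonormal vectors, and put $h_\pm=(a\pm b)/\sqrt2$. Since $E$ is symmetric, $2a^TEb=h_+^TEh_+-h_-^TEh_-$. Using the Takagi form $E=\sum_k\sigma_ke_ke_k^T$, with orthonormal $e_k$, we get
\begin{equation}
2|a^TEb|\le\sum_k\sigma_k\left(|e_k^Th_+|^2+|e_k^Th_-|^2\right)\le\varepsilon .
\label{offdiag}
\end{equation}
The last step holds because each bracket lies between 0 and 1 and the three brackets add up to 2.

Now let $u$ be any column of $U$, and let $\xi_i=u_i'^\dagger u$ be its components along the physical states. The vector $\mathbf Mu$ is parallel to $u^*$. Hence $\mathbf M'u$ and $Eu$ have the same component orthogonal to $u^*$, and by eq.~(\ref{offdiag}) its length is at most $\varepsilon/2$. Its squared length is
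\[
\|\mathbf M'u\|^2-|u^T\mathbf M'u|^2=\sum_im_i^2|\xi_i|^2-\Big|\sum_im_i\xi_i^2\Big|^2
=\sum_{i<k}|m_i\xi_i\xi_k^*-m_k\xi_k\xi_i^*|^2 ,
\]
by Lagrange's identity. Therefore
\begin{equation}
\sum_{i<k}\left[(m_i-m_k)^2({\rm Re}\,\xi_i\xi_k^*)^2+(m_i+m_k)^2({\rm Im}\,\xi_i\xi_k^*)^2\right]\le\frac{\varepsilon^2}4 .
\label{master}
\end{equation}
All our upper bounds follow from this inequality.

We must first check that the states keep their identity. Let $g_j=\min_{k\ne j}|m_j-m_k|$, and suppose that $\varepsilon<g_j$. Consider $\mathbf M(\tau)=\mathbf M'-\tau E$ for $0\le\tau\le1$. Mirsky's theorem \cite{mirsky} states that the change of the ordered list of singular values is bounded by the change of the matrix, in every unitarily invariant norm. The sum of the two largest singular values is such a norm. So the displacements of any two singular values of $\mathbf M(\tau)$ add up to at most $\tau\varepsilon$.

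It follows that the $j$-th singular value stays simple, and that $|\xi_j|^2$, computed for the corresponding state, is continuous in $\tau$. Eq.~(\ref{master}), applied to $\mathbf M(\tau)$, gives
\begin{equation}
g_j^2\,|\xi_j|^2(1-|\xi_j|^2)\le\varepsilon^2/4 .
\label{var}
\end{equation}
Thus $|\xi_j|^2$, which equals 1 at $\tau=0$, never equals $1/2$. We conclude that
\begin{equation}
|u_j'^\dagger u_j|^2>1/2\qquad\text{whenever }\varepsilon<g_j .
\label{label}
\end{equation}

\medskip
\emph{The angles $\theta_{13}$ and $\theta_{23}$.}
Suppose that $\varepsilon<g$, and define $\cos\Theta=|u_3'^\dagger u_3|$. Eqs.~(\ref{var}) and (\ref{label}) give
\begin{equation}
\Theta\le\tfrac12\arcsin(\varepsilon/g).
\label{Theta}
\end{equation}
By the triangle inequality,
\[
\cos\Theta\le\sum_\alpha|U_{\alpha3}||U'_{\alpha3}|=s_{13}s'_{13}+c_{13}c'_{13}\cos\delta\theta_{23}.
\]
Equivalently,
\begin{equation}
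\sin^2\frac{\delta\theta_{13}}2+c_{13}c'_{13}\sin^2\frac{\delta\theta_{23}}2\le\sin^2\frac\Theta2 .
\label{atm}
\end{equation}
In particular $|\delta\theta_{13}|\le\Theta$.

\medskip
\emph{The angle $\theta_{12}$.}
From here on we assume
\begin{equation}
x<1,\qquad r\le\tfrac14,\qquad t\equiv\min(\tan\theta_{13},\tan\theta'_{13})\le1 .
\label{hyp}
\end{equation}
Put $y=\sin\Theta$. Since $\sin2\Theta\le xr<1/4$, we have
\begin{equation}
y^2<\tfrac1{60},\qquad \tan\tfrac\Theta2\le0.503\,y,\qquad \tan\Theta\le1.009\,y<0.131 .
\label{small}
\end{equation}
We measure angles between rays by $\cos\angle(a,b)=|a^\dagger b|/(\|a\|\|b\|)$. This angle obeys the triangle inequality. Let $P$ and $P'$ project on the planes orthogonal to $u_3$ and $u'_3$, and let $e$ be the electron flavour vector. Then
\begin{equation}
\theta_{12}=\angle(Pe,u_1),\qquad \theta'_{12}=\angle(P'e,u'_1).
\end{equation}

To compare the two planes, we rephase $u_3$ so that $u'_3=\cos\Theta\,u_3+\sin\Theta\,b$, with $b$ a unit vector orthogonal to $u_3$. Let $n$ be a unit vector orthogonal to $u_3$ and $b$, and let $b'=\cos\Theta\,b-\sin\Theta\,u_3$. The direct rotation $Q$ is the unitary map that sends $(n,b,u_3)$ to $(n,b',u'_3)$. For a unit vector $h=h_nn+h_bb+h_3u_3$ we have
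\[
QPh=h_nn+h_bb',\qquad P'h=h_nn+(h_b\cos\Theta-h_3\sin\Theta)\,b' .
\]
The two $b'$ components differ by
\[
(1-\cos\Theta)h_b+h_3\sin\Theta=\tan\tfrac\Theta2\,(h_3+h'_3),\qquad h'_3=u_3'^\dagger h .
\]
Write $|h_3|=\sin\vartheta$ and $|h'_3|=\sin\vartheta'$. In a plane, the sine of the angle between two vectors is the modulus of their determinant divided by their lengths. Since $|h_n|\le\min(\cos\vartheta,\cos\vartheta')$, we find
\begin{equation}
\sin\angle(QPh,P'h)=\frac{|h_n|\,|h_3+h'_3|}{\cos\vartheta\cos\vartheta'}\tan\frac\Theta2\le(\tan\vartheta+\tan\vartheta')\tan\frac\Theta2 .
\label{direct}
\end{equation}

The weights $|u_3'^\dagger u_1|^2$ and $|u_3'^\dagger u_2|^2$ add up to $y^2$. Let $q$ be the larger one and let $j$ be its index, so that $y^2/2\le q\le y^2$. Define
\[
\beta=\angle(QPe,P'e),\qquad \gamma=\angle(Qu_j,P'u_j).
\]
Eq.~(\ref{direct}) with $h=u_j$ gives $\sin\gamma\le\tan\frac\Theta2\tan\Theta$. With $h=e$ it gives $\sin\beta\le(\tan\theta_{13}+\tan\theta'_{13})\tan\frac\Theta2$. As $|\delta\theta_{13}|\le\Theta$, the larger of these two tangents is at most
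\[
\frac{t+\tan\Theta}{1-t\tan\Theta}=t+\frac{(1+t^2)\tan\Theta}{1-t\tan\Theta}\le t+2.31\tan\Theta .
\]
Using eq.~(\ref{small}), we obtain
\begin{equation}
\sin\beta+\sin\gamma\le1.01\,ty+1.7\,y^2 .
\label{bg}
\end{equation}

Next we define a unit vector $p$ in the plane of $u'_1$ and $u'_2$. If $j=1$, it is parallel to $P'u_1$. If $j=2$, it is orthogonal to $P'u_2$. In both cases $\angle(p,Qu_1)=\gamma$. Up to a phase,
\[
p=\cos\alpha\,u'_1+e^{i\eta}\sin\alpha\,u'_2 ,
\]
where $0\le\alpha<\pi/4$ by eq.~(\ref{label}). Let $\tilde\theta=\angle(P'e,p)$. Since $\theta_{12}=\angle(QPe,Qu_1)$, the triangle inequality gives
\begin{equation}
|\tilde\theta-\theta_{12}|\le\beta+\gamma,\qquad|\tilde\theta-\theta'_{12}|\le\alpha .
\label{tri}
\end{equation}

We now apply eq.~(\ref{master}) to $u_j$. For this state $\xi_1\xi_2^*=\pm\frac12(1-q)e^{-i\eta}\sin2\alpha$, and the terms containing $\xi_3$ add up to at least $g^2q(1-q)$. With
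\begin{equation}
X=\sin2\alpha\,\sqrt{\cos^2\eta+(S/d)^2\sin^2\eta}\ \ge\ \sin2\alpha ,
\end{equation}
the inequality becomes $(1-q)^2X^2+4q(1-q)/r^2\le x^2$. For $q<1/60$ we have $(1-q)^{-2}\le1+2.1q$. Hence
\[
X^2\le x^2+2.1q-4q/r^2\le x^2-3.8\,q/r^2 ,
\]
and so
\begin{equation}
X^2+1.9\,y^2/r^2\le x^2 .
\label{ellipse}
\end{equation}
Thus any mixing with the third state reduces the room left for the 1--2 rotation. This reduction compensates the $y^2$ term in eq.~(\ref{bg}), as we now show.

The function $F(\vartheta)=\sin[\min(2\vartheta,\pi/2)]$ is non-decreasing and subadditive, and $F(\vartheta)\le2\sin\vartheta$ on $[0,\pi/2]$. Eqs.~(\ref{bg}) and (\ref{tri}) give
\[
F(|\delta\theta_{12}|)\le Y+2.02\,ty,\qquad Y\equiv X+3.4\,y^2 .
\]
Since $X\le1$ and $y^2<1/60$, we have $Y^2\le X^2+7y^2$. Eq.~(\ref{ellipse}) and $r\le1/4$ then give $Y^2+1.46\,y^2/r^2\le x^2$. By the Cauchy--Schwarz inequality,
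\[
Y+2.02\,ty\le x\sqrt{1+2.02^2\,t^2r^2/1.46}\le x\sqrt{1+3t^2r^2}.
\]
This proves our main bound. \emph{Under the assumptions (\ref{hyp}), and provided $\kappa x<1$, every complex symmetric perturbation satisfies}
\begin{equation}
|\delta\theta_{12}|\le\frac12\arcsin\frac{\kappa\,\varepsilon}{m_2-m_1},\qquad\kappa=\sqrt{1+3t^2r^2}.
\label{main}
\end{equation}
If $\theta_{13}=0$, then $\kappa=1$ exactly, although $\theta'_{13}$ need not vanish. If $\theta'_{13}\le9^\circ$ and $r<0.21$, then $\kappa<1.002$.

\medskip
\emph{The bound is attained.}
Take $\theta_{13}=0$, $\theta_{23}=\pi/4$ and $\theta_{12}=\theta$, with $\sin2\theta\ge1/3$. Fix physical masses with $3\mu<d\le g/4$, and put
\begin{equation}
\delta_*=\tfrac12\arcsin(3\mu/d).
\end{equation}
We assume $\delta_*\le\theta\le\pi/2-\delta_*$, which is automatic for bi-maximal mixing.

Let $R_{ij}$ denote the usual real rotations, and let $V=R_{23}(\pi/4)R_{12}(\theta)\,{\rm diag}(e^{i\omega},1,1)$ with $\omega$ arbitrary. We choose $w=e^{i\chi}(e^{i\phi},1,-1)^T$. The vector $z=V^Tw$ has
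\[
z_3=0,\qquad|z_1|^2-|z_2|^2=-\cos2\theta-2\sqrt2\sin2\theta\cos\phi .
\]
Because $\sin2\theta\ge1/3$, we can take $\cos\phi=-\cot2\theta/(2\sqrt2)$. Then $|z_1|^2=|z_2|^2=3/2$, and we can choose $\chi$ so that $z_{1,2}=\sqrt{3/2}\,e^{\pm i\rho}$ for some $\rho$.

Now \emph{define} $\mathbf M'$ by the masses $m_i$ and the mixing matrix $U'=VR_{12}(\delta_*)$, and put $\mathbf M=\mathbf M'-\mu ww^T$. The 1--2 element of $V^T\mathbf M'V$ is $\frac12d\sin2\delta_*=\frac32\mu=\mu z_1z_2$. Therefore
\[
V^T\mathbf MV={\rm diag}(N_1,N_2,m_3),\qquad N_{1,2}=\tfrac12(S\mp d\cos2\delta_*)-\tfrac32\mu\,e^{\pm2i\rho}.
\]
The masses are in the correct order. Indeed,
\[
|N_2|^2-|N_1|^2=d\cos2\delta_*\,(S-3\mu\cos2\rho)>0,
\]
and the singular values of the 1--2 block move by at most $3\mu<g$. So $\mathbf M$ has the prescribed mixing angles, and the phases of $N_{1,2}$ go into its Majorana phases.

From the first row of $U'$ we read off
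\[
\cos2\theta'_{12}=\cos2\theta\cos2\delta_*-\sin2\theta\sin2\delta_*\cos\omega .
\]
As $\omega$ goes from 0 to $\pi$, $\theta'_{12}$ goes from $\theta+\delta_*$ to $\theta-\delta_*$. Eq.~(\ref{main}) with $\kappa=1$ excludes every other value. \emph{For a flavour blind operator and given physical masses, the set of values that the solar angle can take is therefore exactly}
\begin{equation}
\theta-\tfrac12\arcsin\frac{3\mu}{m_2-m_1}\ \le\ \theta'_{12}\ \le\ \theta+\tfrac12\arcsin\frac{3\mu}{m_2-m_1}.
\label{range}
\end{equation}

For bi-maximal mixing there is a simple extremal example. Take $(f_e,f_\mu,f_\tau)=(90^\circ,0,180^\circ)$ and $D=\sqrt{d^2-9\mu^2}$. In the basis $\nu_e$, $(\nu_\mu-\nu_\tau)/\sqrt2$, the sum $\mathbf M+E=\mathbf M'$ reads
\begin{equation}
\frac12\begin{pmatrix}S-\mu&D-2\sqrt2i\mu\\D-2\sqrt2i\mu&S-\mu\end{pmatrix}
+\mu\begin{pmatrix}-1&\sqrt2i\\\sqrt2i&2\end{pmatrix}
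=\frac12\begin{pmatrix}S-3\mu&D\\D&S+3\mu\end{pmatrix}.
\label{example}
\end{equation}
The first matrix has maximal mixing. The last has eigenvalues $m_1$ and $m_2$, and $\cos2\theta'_{12}=3\mu/d$.

For a realistic $\theta_{13}$ the flavour blind operator still comes close to the bound. We show this to first order in $\mu$ only. Take $U$ in the standard form, with any Dirac phase $\delta$ and with
\[
30^\circ\le\theta_{12}\le45^\circ,\qquad40^\circ\le\theta_{23}\le50^\circ,\qquad\theta_{13}\le9^\circ .
\]
Keep the same form of $w$, and put $A=s_{23}+c_{23}$, $B=s_{23}-c_{23}$ and $\zeta=c_{13}e^{i\phi}-s_{13}Be^{i\delta}$. Then $z=U^Tw$ satisfies $|z_3|\le s_{13}+c_{13}|B|<0.28$ and
\[
|z_1|^2-|z_2|^2=(|\zeta|^2-A^2)\cos2\theta_{12}-2A\sin2\theta_{12}\,{\rm Re}\,\zeta .
\]
At $\phi=0$ and $\phi=\pi$ the first term is below $0.6$ in modulus. The second exceeds $2.3$ in modulus and has opposite signs at the two points. So some $\phi$ gives $|z_1z_2|=(3-|z_3|^2)/2$, and $\chi$ can make $z_1z_2$ real with either sign.

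At first order \cite{vissani}, the 1--2 rotation then shifts $\theta_{12}$ by $\mu z_1z_2/d$. The admixture of $u_3$ in $u'_i$ is at most $\mu|z_3z_i|/g$, and contributes at most $\sqrt3\,\mu|z_3|\tan\theta_{13}/g$. The total is therefore at least
\begin{equation}
\frac{3\mu}{2d}\left(1-\frac{|z_3|^2}3-\frac2{\sqrt3}\,r|z_3|\tan\theta_{13}\right)>0.96\,\frac{3\mu}{2d}.
\label{near}
\end{equation}

\medskip
\emph{Relation to double beta decay.}
The extremal matrix in eq.~(\ref{example}) has a large $ee$ element. This is a general feature of large shifts. Write
\[
P'e\propto\cos\theta'_{12}\,u'_1+e^{i\psi}\sin\theta'_{12}\,u'_2 ,
\]
so that $2\psi$ is the physical relative Majorana phase of the first two states. The definition of $\tilde\theta$ gives
\begin{equation}
\cos2\tilde\theta=\cos2\alpha\cos2\theta'_{12}+\sin2\alpha\sin2\theta'_{12}\cos(\eta-\psi).
\label{cosrule}
\end{equation}
The Cauchy--Schwarz inequality and $X\le x$ give
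\begin{equation}
\sin2\alpha\,|\cos(\eta-\psi)|\le X\sqrt{\cos^2\psi+\frac{d^2}{S^2}\sin^2\psi}\le\frac{\varepsilon}{\Delta_{21}}\sqrt{d^2+4m_1m_2\cos^2\psi}.
\label{phase}
\end{equation}
The last square root equals $|m_1+m_2e^{2i\psi}|$, a combination familiar from the first order formulae \cite{dighe}.

The effective mass $m_{\beta\beta}=|\sum_iU_{ei}'^2m_i|$ limits this combination. We have
\[
|c_{12}'^2m_1+s_{12}'^2m_2e^{2i\psi}|\le\bar m\equiv\frac{m_{\beta\beta}+s_{13}'^2m_3}{c_{13}'^2},
\]
and the square of the left side is $(c_{12}'^2m_1-s_{12}'^2m_2)^2+m_1m_2\sin^22\theta'_{12}\cos^2\psi$. Hence $m_1m_2\sin^22\theta'_{12}\cos^2\psi\le\bar m^2$. Eqs.~(\ref{cosrule}) and (\ref{phase}), together with $\sin2\alpha\le x$, now bound $|\sin^2\tilde\theta-\sin^2\theta'_{12}|$ by the first two terms of eq.~(\ref{bb}) below.

It remains to pass from $\tilde\theta$ to $\theta_{12}$. By eq.~(\ref{tri}),
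\[
|\sin^2\tilde\theta-\sin^2\theta_{12}|\le\sin|\tilde\theta-\theta_{12}|\le\sin\beta+\sin\gamma .
\]
We use eq.~(\ref{bg}) with $y=\sin2\Theta/(2\cos\Theta)\le0.5043\,\varepsilon/g$. \emph{Under the assumptions (\ref{hyp}), every complex symmetric perturbation therefore satisfies}
\begin{equation}
\begin{split}
|\sin^2\theta'_{12}-\sin^2\theta_{12}|\le{}&\frac{\varepsilon}{\Delta_{21}}\sqrt{\bar m^2+\frac{d^2}4}
+\frac{|\cos2\theta'_{12}|}2\left(1-\sqrt{1-x^2}\right)\\
&+0.51\,t\,\frac\varepsilon g+0.44\,\frac{\varepsilon^2}{g^2}.
\end{split}
\label{bb}
\end{equation}
The only term linear in $\varepsilon/\Delta_{21}$ is governed by $m_{\beta\beta}$. The absolute mass scale enters it only through the small term $s_{13}'^2m_3$.

\section{Numerical results}

All numbers in this section are direct evaluations of the closed formulae above. We take a flavour blind operator, $\varepsilon=7.5\times10^{-6}$ eV. We use $\Delta_{21}=7.388\times10^{-5}$ eV$^2$ and $\Delta_{31}=2.509\times10^{-3}$ eV$^2$ (or $-2.482\times10^{-3}$ eV$^2$ for inverted ordering) \cite{juno}, and $\sin^2\theta'_{13}=0.0225$. Table~\ref{tab} lists the limits for normal ordering.

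\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
~$m_1$ (eV)~ & ~$3\mu/(m_2-m_1)$~ & ~largest $|\delta\theta_{12}|$~ & ~bound on $\Theta$~\\
\hline\hline
0 & $8.7\times10^{-4}$ & $0.025^\circ$ & $0.005^\circ$\\ \hline
0.05 & 0.0102 & $0.29^\circ$ & $0.011^\circ$\\ \hline
0.10 & 0.0203 & $0.58^\circ$ & $0.019^\circ$\\ \hline
0.45 & 0.0914 & $2.62^\circ$ & $0.080^\circ$\\ \hline
2 & 0.375 & $11.0^\circ$ & $0.45^\circ$\\ \hline
\end{tabular}
\caption{The exact maximal shift of $\theta_{12}$ for bi-maximal or tri-bi-maximal mixing, eq.~(\ref{range}), and the bound (\ref{Theta}), which limits the other two angles through eq.~(\ref{atm}). The last row uses the inputs of ref.~\cite{source}, $\Delta_{21}=8\times10^{-5}$ eV$^2$ and $\Delta_{31}=2\times10^{-3}$ eV$^2$.}
\label{tab}
\end{table}

The last row can be compared with ref.~\cite{source}. There the choice $f_\alpha=0$ gives $|z_1z_2|=1/2$, whereas the optimum is $3/2$. With the optimal phases, the Planck term lowers the bi-maximal angle to $34.0^\circ$ instead of $41.5^\circ$, and no choice of phases lowers it further.

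For tri-bi-maximal mixing with a common mass $m_0$, the linear term of eq.~(\ref{range}) is $\delta|U_{e2}|=\sqrt6\,\mu m_0/\Delta_{21}$. This reproduces the first order maximum of about $2.5\,\mu m_0/\Delta_{21}$ obtained in ref.~\cite{dighe}. For $m_1=0$ and $m_1=0.05$ eV, the benchmarks of ref.~\cite{kv} are $0.011^\circ$ and $0.12^\circ$. Eqs.~(\ref{main}) and (\ref{near}) show that the maxima over the phases are $0.025^\circ$ and $0.29^\circ$, to within a few per cent.

Masses of 2 eV are no longer allowed. The KATRIN limit $m_\beta<0.45$ eV \cite{katrin} implies $m_i<0.453$ eV. For either ordering this gives $x<0.092$ and $\varepsilon/g<2.8\times10^{-3}$. Bi-maximal mixing then keeps $\theta'_{12}>42.3^\circ$ and $\theta'_{13}<0.09^\circ$ for all phases. By eq.~(\ref{Theta}), producing the measured reactor angle from $\theta_{13}=0$ requires
\begin{equation}
\varepsilon\ge g\sin2\theta'_{13}>7.9\times10^{-4}\ {\rm eV}.
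\end{equation}
This holds for any flavour structure, and is more than 100 times the flavour blind Planck scale value.

Double beta decay limits the solar shift further. KamLAND-Zen finds $m_{\beta\beta}<0.028$--$0.122$ eV, depending on the nuclear matrix element \cite{kz}. We take the weakest value, which gives $\bar m<0.136$ eV. For $|\cos2\theta'_{12}|\le0.4$, the four terms of eq.~(\ref{bb}) are below $0.01382$, $0.00085$, $0.00022$ and $0.00001$. Hence
\begin{equation}
|\sin^2\theta'_{12}-\sin^2\theta_{12}|<0.015,
\label{lab}
\end{equation}
which is a shift of less than $1^\circ$. This uses the two laboratory limits at 90\% confidence level and no cosmological input. In particular, the shifts of $2^\circ$--$3^\circ$ considered in ref.~\cite{dighe} are no longer possible.

As an application, consider the trimaximal pattern TM$_2$ \cite{tm}, which predicts $\sin^2\theta_{12}=1/(3c_{13}^2)=0.341$. This is $2.3^\circ$ above the JUNO value, a gap that the KATRIN limit alone would allow the Planck term to close. By eq.~(\ref{lab}), the Planck term cannot bring the prediction below $0.325$, which is still more than three standard deviations too high.

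These numbers refer to the Planck term alone, but the upper bounds are compatible with renormalization group running. Below the seesaw scale, one-loop running acts linearly, as $\mathbf M\to kI\mathbf MI$ with $I$ diagonal and positive \cite{dighe}. The Planck term therefore keeps rank one, and $\varepsilon$ becomes $k\mu\sum_\alpha I_\alpha^2$. With this $\varepsilon$, eqs.~(\ref{atm}), (\ref{main}) and (\ref{bb}) bound the deviation from the angles predicted by the running alone.

\section{Conclusions}

We have obtained limits on the Planck scale corrections to neutrino mixing that hold for all phases and to all orders in the perturbation. For bi-maximal and tri-bi-maximal mixing, the reachable values of the solar angle form exactly the interval of half-width $\frac12\arcsin[3\mu/(m_2-m_1)]$. For bi-maximal mixing this is about three times the shift found with vanishing charged lepton phases. For arbitrary initial mixing and an arbitrary perturbation, eq.~(\ref{main}) gives the corresponding upper bound. When $\theta_{13}\neq0$, we have shown that the flavour blind operator comes within about 4\% of this bound, but only at first order. We do not claim that it attains the bounds on $\theta_{13}$ and $\theta_{23}$.

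A large change of $\theta_{12}$ also requires a large effective mass in neutrinoless double beta decay. Present laboratory limits therefore keep the flavour blind Planck scale correction to $\sin^2\theta_{12}$ below $0.015$. This is too small to rescue either bi-maximal or TM$_2$ mixing.

\begin{thebibliography}{99}
\bibitem{juno} JUNO Collaboration, T. Adam {\it et al}, arXiv:2609.37895.
\bibitem{nufit} I. Esteban {\it et al}, NuFIT 6.1, arXiv:2601.09791.
\bibitem{tbm} P. F. Harrison, D. H. Perkins and W. G. Scott, Phys. Lett. {\bf B 530}, 167 (2002).
\bibitem{tm} C. H. Albright and W. Rodejohann, Eur. Phys. J. {\bf C 62}, 599 (2009).
\bibitem{weinberg} S. Weinberg, Phys. Rev. Lett. {\bf 43}, 1566 (1979).
\bibitem{planck} R. Barbieri, J. Ellis and M. K. Gaillard, Phys. Lett. {\bf B 90}, 249 (1980); E. K. Akhmedov, Z. G. Berezhiani and G. Senjanovi\'c, Phys. Rev. Lett. {\bf 69}, 3013 (1992).
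\bibitem{vissani} F. Vissani, M. Narayan and V. Berezinsky, Phys. Lett. {\bf B 571}, 209 (2003).
\bibitem{source} B. S. Koranga, S. Uma Sankar and M. Narayan, arXiv:hep-ph/0611186.
\bibitem{dighe} A. Dighe, S. Goswami and W. Rodejohann, Phys. Rev. D {\bf 75}, 073023 (2007), arXiv:hep-ph/0612328.
\bibitem{liao} J. Liao, D. Marfatia and K. Whisnant, arXiv:1506.03013.
\bibitem{kv} B. S. Koranga and S. Vashisht, arXiv:2611.33180.
\bibitem{dk} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{mirsky} L. Mirsky, Quart. J. Math. {\bf 11}, 50 (1960).
\bibitem{katrin} KATRIN Collaboration, M. Aker {\it et al}, Science {\bf 388}, 180 (2025), arXiv:2406.13516.
\bibitem{kz} KamLAND-Zen Collaboration, S. Abe {\it et al}, arXiv:2406.11438.
\end{thebibliography}
\end{document}
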